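\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}
\def\al{\alpha}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\La{\Lambda}
\def\om{\omega}
\def\de{\delta}
\def\si{\sigma}
\def\Ga{\Gamma}

\begin{document}

\title[Sharp existence and uniqueness of nonlocal ignition fronts]{A sharp existence criterion and uniqueness for nonlocal ignition fronts in time heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t=J\ast u-u+f(t,u)$, where $J$ is an arbitrary probability measure and $f$ is an ignition nonlinearity whose ignition temperature may vary in time. We prove that a transition front exists if and only if $J$ passes Erickson's integral test from the theory of random walks. For symmetric kernels the test asks for a finite first moment, but it is also passed by some kernels with two non-integrable tails. Under additional hypotheses, which require no exponential moment, the front is shown to be Lipschitz continuous, to be unique up to space translations, and to attract all monotone front-like solutions.
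\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Front propagation in the reaction-diffusion equation
\begin{equation}\label{eqn-classical}
u_t=u_{xx}+f(t,x,u)
\end{equation}
with an ignition nonlinearity is well understood when the medium depends on only one of the variables $t$ and $x$. For $f=f(x,u)$, the existence, uniqueness and stability of transition fronts are proved in \cite{MNRR09,MRS10,NoRy09,Zl13}. For $f=f(t,u)$, they are proved in \cite{ShSh-loc1,ShSh-loc2} when the ignition temperature is constant, and in \cite{Zl17} when it varies.

If dispersal occurs through jumps, \eqref{eqn-classical} is replaced by a nonlocal equation. This paper deals with the time heterogeneous one,
\begin{equation}\label{main-eqn}
u_t=Lu+f(t,u),\qquad Lu(x):=[J\ast u](x)-u(x)=\int_\R\big[u(x-y)-u(x)\big]J(dy).
\end{equation}
A \emph{solution} is a Borel function with values in $[0,1]$ that satisfies the time integral of \eqref{main-eqn} at every $x\in\R$. Following Berestycki and Hamel \cite{BeHa12}, we call an entire solution $u$ a \emph{transition front} if there is an \emph{interface location} $X:\R\to\R$ such that
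\begin{equation*}
\lim_{x\to-\infty}u(t,x+X(t))=1\quad\text{and}\quad\lim_{x\to\infty}u(t,x+X(t))=0\quad\text{uniformly in }t\in\R.
\end{equation*}

In homogeneous media, Coville \cite{Co07} constructed ignition traveling waves for kernels with a finite first moment. Bouin and Coville \cite{BoCo25} obtained existence and uniqueness for symmetric diffuse L\'evy measures whose tails have a finite first moment. For power-like kernels without a first moment, solutions are known to accelerate (see \cite{BCL21,CGZ20,ZhZl21}).

In time heterogeneous media, Shen and Shen \cite{ShSh17} constructed a strictly decreasing, uniformly Lipschitz transition front with positive bounded speed and exponential tails. Their kernel is a symmetric $C^1$ density with $J'\in L^1$ and with all exponential moments finite. Their nonlinearity is $C^1$, has a constant ignition temperature, and is nonincreasing and nondegenerate near $1$. Under further assumptions on $f$, they proved in \cite{ShSh17b} that this front attracts exponentially decaying data. They obtained uniqueness for bistable nonlinearities in \cite{ShSh20}. We know of no result on ignition fronts in time heterogeneous media for heavy-tailed kernels, and of no uniqueness theorem for such fronts even for compactly supported kernels.

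We determine exactly which kernels admit transition fronts. Our assumptions are
\begin{itemize}
\item[\rm(H1)] $J$ is a Borel probability measure on $\R$ with $J(\{0\})<1$;
\item[\rm(H2)] $f:\R\times[0,1]\to[0,\infty)$ is Borel measurable, and
\begin{itemize}
\item[\rm(a)] $|f(t,u)-f(t,v)|\le K|u-v|$ for some $K>0$ and all $t,u,v$;
\item[\rm(b)] there are $0<\theta_0\le\theta_1<1$ and a $K$-Lipschitz function $f_{\min}$, vanishing on $[0,\theta_1]\cup\{1\}$ and positive on $(\theta_1,1)$, such that $f(t,u)\ge f_{\min}(u)$ for all $t,u$, and $f(t,u)=0$ for $u\in[0,\theta_0]\cup\{1\}$;
\item[\rm(c)] for all $\ka>0$ and $\la\in(0,1)$ there is $\ka'>0$ such that $f(t,u)\ge\ka$ and $u\le v\le\la$ imply $f(t,v)\ge\ka'$.
\end{itemize}
\end{itemize}
Condition (c) says that the reaction does not switch off again above a temperature at which it is active. It follows from (a) and (b) when $\theta_0=\theta_1$, and it holds for the pure ignition reactions of \cite{Zl17}.

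Let $S_t$ be the compound Poisson process with $S_0=0$, jump rate $1$ and jump law $J$. Set
\begin{equation*}
\mu:=\limsup_{t\to\infty}\frac{S_t}{t}\in[-\infty,\infty],\qquad\Psi_c(x):=\P\big(S_t-ct\ge x\text{ for some }t\ge0\big).
\end{equation*}
The quantity $\mu$ is almost surely constant, and it equals the mean of $J$ whenever that mean exists. Our first result is the following.

\begin{thm}\label{thm-main}
Suppose {\rm(H1)} and {\rm(H2)}. Equation \eqref{main-eqn} has a transition front if and only if
\begin{equation}\label{criterion}
\int_{(0,\infty)}\frac{y}{1+\int_0^yJ((-\infty,-z))\,dz}\,J(dy)<\infty.
\end{equation}
In that case $\mu<\infty$, and there is a transition front that is nonincreasing in space. Moreover, there is $c_{\min}\in(\mu,\infty)$, depending only on $J$ and $f_{\min}$, such that every transition front $u$ has a smooth interface location $X$ with the following properties, for some $c_{\max},h>0$ and all $t,x\in\R$:
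\begin{itemize}
\item[\rm(i)] $c_{\min}\le\dot X(t)\le c_{\max}$;
\item[\rm(ii)] $\frac12\Psi_{c_{\max}}(x+h)\le u(t,x+X(t))\le\Psi_{c_{\min}}(x-h)$;
\item[\rm(iii)] if $\int e^{\al y}J(dy)<\infty$ for some $\al>0$, then $u(t,x+X(t)+h)\le e^{-c_+x}$ for some $c_+>0$;
\item[\rm(iv)] if $\int e^{-\al y}J(dy)<\infty$ for some $\al>0$ and $\liminf_{v\uparrow1}\frac{f_{\min}(v)}{1-v}>0$, then $u(t,x+X(t)-h)\ge1-e^{c_-x}$ for some $c_->0$.
\end{itemize}
\end{thm}

Condition \eqref{criterion} is the test of Erickson \cite{Er73} for $\mu<\infty$, and it does not involve $f$. For symmetric $J$, it is equivalent to $\int|y|J(dy)<\infty$, and then $c_{\min}>\mu=0$. In general it compares the two tails. If $J((y,\infty))\asymp y^{-a}$ and $J((-\infty,-y))\asymp y^{-b}$ as $y\to\infty$, then a front exists exactly when $a>\min\{b,1\}$. To our knowledge the criterion is new even for $f=f(u)$.

If $J$ has a finite first moment and a regularly varying right tail of index less than $-1$, both bounds in (ii) are of order $\int_x^\infty J((y,\infty))\,dy$ by \cite{Ve77}. So (ii) gives the exact order of decay in that case.

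The proof of Theorem \ref{thm-main} has three steps.
\begin{itemize}
\item[\rm(i)] We show that the region where $u$ is close to $1$ advances with a speed strictly larger than $\mu$. No traveling wave is used. If the speed were only $\mu$, the heat released by the reaction would accumulate in a region too small to hold it.
\item[\rm(ii)] We bound the interface width of monotone solutions. As in \cite{ShSh17}, we follow the idea of Zlato\v{s} \cite{Zl13} of comparing a level set with the position of a barrier. The exponential barrier is replaced by one built from the law of $\sup_t(S_t-ct)$, and an averaging argument handles the varying ignition temperature. Helly's theorem then gives a front without any space regularity.
\item[\rm(iii)] Conversely, a transition front has bounded speed. If $\mu=\infty$, the dispersal process, run backward in time, reaches the hot region from every starting point, and this is incompatible with $u(t,\infty)=0$.
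\end{itemize}

For regularity and uniqueness we assume more:
\begin{itemize}
\item[\rm(H3)] $J$ has a density, $J((0,\infty))>0$, and $f(t,\cdot)$ is nonincreasing on $[\tilde\theta,1]$ for some $\tilde\theta\in(\theta_1,1)$ and all $t$. Moreover, either (a) $\mu\ge0$, or (b) there is $\ka_0<1$ with $f(t,u)-f(t,v)\le\ka_0(u-v)$ for all $t$ and $v\le u$.
\item[\rm(H4)] Either (a) there is $\beta>0$ with $f(t,u)-f(t,v)\le-\beta(u-v)$ for all $t$ and $\tilde\theta\le v\le u\le1$, or (b) $\int_0^\infty y^2J(dy)<\infty$.
\end{itemize}

\begin{thm}\label{thm-unique}
Suppose {\rm(H1)--(H3)} and \eqref{criterion}. Every space nonincreasing transition front $u$ is strictly decreasing and uniformly Lipschitz continuous in space. If {\rm(H4)} also holds, then every transition front of \eqref{main-eqn} is a space translate of $u$.
\end{thm}

\begin{cor}\label{cor-attract}
Suppose {\rm(H1)--(H4)} and \eqref{criterion}, and let $u$ be the transition front.
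\begin{itemize}
\item[\rm(i)] If $f$ is $p$-periodic in $t$, then $u(t+p,x)=u(t,x-cp)$ for some $c$. If $f$ does not depend on $t$, then $u$ is a traveling wave.
\item[\rm(ii)] Let $v$ be a solution on $[s,\infty)\times\R$ such that $v(s,\cdot)$ is nonincreasing, $v(s,-\infty)>\theta_1$ and $v(s,\infty)=0$. Then
\begin{equation*}
\lim_{t\to\infty}\,\inf_{h\in\R}\,\sup_{x\in\R}|v(t,x)-u(t,x-h)|=0.
\end{equation*}
\end{itemize}
\end{cor}

The hypotheses of \cite{ShSh17} imply (H1)--(H4) and \eqref{criterion}. Hence Theorems \ref{thm-main} and \ref{thm-unique} contain \cite[Theorem 1.1]{ShSh17}, and they show that the front constructed there is unique.

The difficulty in Theorem \ref{thm-unique} is that the tail of a front need not be integrable, so a small difference between two tails could produce an unbounded drift between the interfaces. We exclude this by estimating how long a front remembers its past positions. Example \ref{ex-pinned} shows that continuity and uniqueness can both fail without the alternative (a)/(b) in (H3). We do not know whether (H4), or the monotonicity of the data in Corollary \ref{cor-attract}(ii), can be removed.

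Section \ref{sec-process} collects facts about $S_t$ and constructs the barrier. Section \ref{sec-width} bounds the interface width. Section \ref{sec-interface} proves the necessity of \eqref{criterion} and properties (i)--(iv) of Theorem \ref{thm-main}. Section \ref{sec-construction} constructs the front and studies its regularity. Uniqueness and Corollary \ref{cor-attract} are proved in Section \ref{sec-unique}. The comparison tools are in Appendix \ref{sec-app}.

\section{Dispersal process and front-like barriers}\label{sec-process}

From now on (H1) and (H2) are in force. Extend $f$ by zero for $u\notin[0,1]$. Picard iteration in the space of bounded Borel functions gives a unique global solution for each Borel initial datum with values in $[0,1]$. By Proposition \ref{prop-comparison}, solutions stay in $[0,1]$ and preserve order. By translation invariance, they also preserve monotonicity in $x$. Every solution satisfies $|u_t|\le1+K$.

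Denote the successive jumps of $S_t$ by $\xi_1,\xi_2,\dots$.

\begin{lem}\label{lem-erickson}
If $\int|y|J(dy)<\infty$, then \eqref{criterion} holds and $\mu=\int yJ(dy)$. Otherwise $\mu=-\infty$ if \eqref{criterion} holds, and $\mu=\infty$ if it fails.
\end{lem}

\begin{proof}
The number of jumps up to time $t$ is asymptotic to $t$, so $\mu=\limsup_n(\xi_1+\dots+\xi_n)/n$. If one of $\E\xi_1^\pm$ is finite, then \eqref{criterion} is equivalent to $\E\xi_1^+<\infty$, and the strong law of large numbers applies.

Let both be infinite, and put $m_-(y)=\int_0^yJ((-\infty,-z))dz$. Erickson's theorem \cite{Er73} states that, almost surely, $(\xi_1+\dots+\xi_n)/n$ tends to $-\infty$ if $\int_{(0,\infty)}\frac{y}{m_-(y)}J(dy)<\infty$, and has upper limit $+\infty$ otherwise. Since $y/m_-(y)$ is bounded near $0$, this integral is finite if and only if \eqref{criterion} holds.
\end{proof}

For symmetric $J$ the case $\mu=-\infty$ is impossible, so \eqref{criterion} then means that the first moment is finite. The next lemma provides the barrier.

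\begin{lem}\label{lem-barrier}
Let $\mu<c_*<\infty$, and let $u_0:\R\to[0,1]$ be nonincreasing with $u_0(\infty)=0$. There is $\psi\in C^1(\R)$, with bounded derivative, such that
\begin{equation*}
\psi\ge u_0,\quad\psi'<0,\quad\psi(-\infty)=2,\quad\psi(\infty)=0,\quad L\psi+c_*\psi'\le0.
\end{equation*}
\end{lem}

\begin{proof}
The variable $M=\sup_{t\ge0}(S_t-c_*t)\ge0$ is almost surely finite. Choose a real random variable $M_0$ with $\P(M_0\ge x)\ge u_0(x)$ for all $x$, and a standard normal variable $G$, such that $S,M_0,G$ are independent. Set
\begin{equation*}
\psi(x)=2\,\P(M+M_0+G\ge x).
\end{equation*}
Then $\psi(x)\ge2\P(G\ge0)\P(M_0\ge x)\ge u_0(x)$, and only the last property needs proof.

For $t>0$ we have $M\ge S_t-c_*t+M'$, where $M'$ is a copy of $M$ independent of $S_t$. Hence $\psi(x)\ge\E\psi(x-S_t+c_*t)$. The right side equals $\psi(x)+t(L\psi+c_*\psi')(x)+o(t)$ as $t\to0$, and the claim follows.
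\end{proof}

\section{Bounds on the interface width}\label{sec-width}

In this section we assume $\mu<\infty$. Fix $\la\in(\theta_1,1)$ and a nonincreasing function $u_0:\R\to[0,1]$ with $u_0(-\infty)>\la$ and $u_0(\infty)=0$. Let $u$ be the solution with $u(s,\cdot)=u_0$, and set $X_\la(t)=\sup\{x:u(t,x)\ge\la\}$. We prove

\begin{thm}\label{thm-width}
There is $C>0$ such that $|X_\la(t)-X_\la(t')|\le C(1+|t-t'|)$ for $t,t'\ge s$. For each $\ep>0$ there are $T_\ep,R_\ep>0$ such that, for $t\ge s+T_\ep$,
\begin{equation*}
u(t,x)\ge1-\ep\ \text{ if }x\le X_\la(t)-R_\ep,\qquad u(t,x)\le\ep\ \text{ if }x\ge X_\la(t)+R_\ep.
\end{equation*}
The constants do not depend on $s$.
\end{thm}

Subsection \ref{subsec-lower} bounds the propagation from below, and Subsection \ref{subsec-aux} bounds it from above. The two bounds are combined in Subsection \ref{subsec-proof}.

\subsection{Lower propagation estimates}\label{subsec-lower}

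For $\nu\in(\theta_1,1)$, let $z^\nu$ solve $z_t=Lz+f_{\min}(z)$ with $z^\nu(0,\cdot)=\nu\one_{(-\infty,0)}$. If a solution $v$ of \eqref{main-eqn} satisfies $v(t_0,x)\ge\nu$ for $x<a$, then
\begin{equation}\label{eq-below}
v(t,x)\ge z^\nu(t-t_0,x-a),\qquad t\ge t_0,\ x\in\R.
\end{equation}

\begin{lem}\label{lem-short}
Let $\nu\in(\theta_1,1)$.
\begin{itemize}
\item[\rm(i)] For each $T>0$ there is $R$ such that $z^\nu(t,x)\ge\nu$ for $t\in[0,T]$ and $x\le-R$.
\item[\rm(ii)] For each $\nu'<1$ there are $T,R>0$ such that $z^\nu(T,x)\ge\nu'$ for $x\le-R$.
\end{itemize}
\end{lem}

\begin{proof}
As $x\to-\infty$, both $z^\nu(t,x)$ and $[J\ast z^\nu](t,x)$ increase to the solution $p(t)$ of $\dot p=f_{\min}(p)$, $p(0)=\nu$. Since $p(t)\to1$ as $t\to\infty$, we get (ii). By Dini's theorem the convergence is uniform on $[0,T]$. Thus $z_t^\nu(t,x)\to f_{\min}(p(t))>0$ uniformly on $[0,T]$, which gives (i).
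\end{proof}

\begin{prop}\label{prop-speed}
There is $c_{\min}\in(\mu,\infty)$, depending only on $J$ and $f_{\min}$, such that for each $\nu\in(\theta_1,1)$ there is $C_\nu>0$ with
\begin{equation*}
z^\nu(t,x)\ge\nu\quad\text{for }t\ge0\text{ and }x<c_{\min}t-C_\nu.
\end{equation*}
\end{prop}

\begin{proof}
It suffices to find $\nu_*\in(\theta_1,1)$, $T_*>0$ and $c>\mu$ such that
\begin{equation}\label{eq-gain}
z^{\nu_*}(T_*,x)\ge\nu_*\quad\text{for }x<cT_*.
\end{equation}
Indeed, iteration of \eqref{eq-gain} and Lemma \ref{lem-short}(i) give the result for $\nu_*$, with $c_{\min}=c$. For another $\nu$, Lemma \ref{lem-short}(ii) lets us pass from the level $\nu$ to $\nu_*$ and back at a bounded cost in time and space, and Lemma \ref{lem-short}(i) covers small $t$.

If $\mu=-\infty$, then \eqref{eq-gain} follows from Lemma \ref{lem-short}(i). So let $\mu$ be finite. By Lemma \ref{lem-erickson}, $J$ has a finite first moment and mean $\mu$.

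Choose $r,p>0$ such that $J((-\infty,-2r])\ge p$ if $J((-\infty,0))>0$, and $J([2r,\infty))\ge p$ otherwise. Fix $\theta_1<\nu_1<\nu_2<\nu_*<1$ with $(1+K)(1-\nu_2)\le p(1-\nu_1)/2$. Write $z=z^{\nu_*}$ and $a(t)=\sup\{x:z(t,x)\ge\nu_1\}$. This is finite, since $z(t,-\infty)\ge\nu_*$ and $z(t,\infty)=0$.

We claim that there are $\tau,\de>0$ such that
\begin{equation}\label{eq-heat}
\int_t^{t+\tau}\int_{a(t)-r}^{a(t)+r}f_{\min}(z(\si,x))\,dx\,d\si\ge\de,\qquad t\ge0.
\end{equation}
Call $x$ \emph{active} if $z(\si,x)\in[\nu_1,\nu_2]$ for some $\si\in I:=[t,t+\tau-1]$. Suppose that $x_-\in(a(t)-r,a(t))$ and $x_+\in(a(t),a(t)+r)$ are both inactive. By continuity in time, $z(\cdot,x_-)>\nu_2$ and $z(\cdot,x_+)<\nu_1$ on $I$. If $J((-\infty,0))>0$, monotonicity in space gives, on $I$,
\begin{equation*}
z_t(\cdot,x_-)\le1-p(1-\nu_1)-\nu_2+K(1-\nu_2)\le-p(1-\nu_1)/2.
\end{equation*}
If $J((-\infty,0))=0$, it gives $z_t(\cdot,x_+)\ge p(\nu_2-\nu_1)$ on $I$. Both are impossible for large $\tau$. Hence one of the two intervals consists of active points. Since $|z_t|\le1+K$, at an active point $z$ stays in a fixed compact subset of $(\theta_1,1)$ for a fixed amount of time. This proves \eqref{eq-heat}.

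Put $\ep=\de/(13\tau)$. We claim that, for every large $T$,
\begin{equation}\label{eq-ahead}
a(t)\ge\mu t+\ep T\quad\text{for some }t\in[0,T].
\end{equation}
By the strong law of large numbers, for large $T$,
\begin{equation}\label{eq-lln}
\P\Big(\sup_{t\le T}|S_t-\mu t|<\ep T\Big)\ge\max\{1/2,\nu_1/\nu_*\}.
\end{equation}
Duhamel's formula reads
\begin{equation*}
z(t,x)=\nu_*\P(S_t>x)+\int_0^t\E f_{\min}(z(\si,x-S_{t-\si}))\,d\si.
\end{equation*}
Its first term and \eqref{eq-lln} give $a(t)\ge\mu t-\ep T$ on $[0,T]$. Suppose \eqref{eq-ahead} fails. Then $|a(t)-\mu t|\le\ep T$ on $[0,T]$, so for large $T$ the rectangles in \eqref{eq-heat} with $t\le T$ lie in the strip $|x-\mu\si|\le2\ep T$. Integrate Duhamel's formula at time $T$ over $|x-\mu T|\le3\ep T$. Using $z\le1$, \eqref{eq-lln} and \eqref{eq-heat}, we get
\begin{equation*}
6\ep T\ge\frac12\int_0^T\int_{|y-\mu\si|\le2\ep T}f_{\min}(z(\si,y))\,dy\,d\si\ge\frac\de2\Big\lfloor\frac T\tau\Big\rfloor.
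\end{equation*}
This is false for large $T$, which proves \eqref{eq-ahead}.

By Lemma \ref{lem-short}(ii), there are $T',R$, independent of $T$, such that $z(t+T',x)\ge\nu_*$ for $x<a(t)-R$. Take $T$ so large that $\ep T-R\ge\mu T'+1$, and take $t$ from \eqref{eq-ahead}. Then \eqref{eq-gain} holds with $T_*=t+T'$ and $c=\mu+1/T_*$.
\end{proof}

In particular, by \eqref{eq-below},
\begin{equation}\label{eq-Xlower}
X_\la(t)-X_\la(t_0)\ge c_{\min}(t-t_0)-C_\la,\qquad t\ge t_0\ge s.
\end{equation}

\subsection{An auxiliary interface location}\label{subsec-aux}

Fix $c_*\in(\mu,c_{\min})$ and take $\psi$ from Lemma \ref{lem-barrier}. Set
\begin{equation*}
x_1=\psi^{-1}(1),\qquad\eta=\min\{|\psi'(x)|:\theta_0\le\psi(x)\le1\}>0,
\end{equation*}
and define
\begin{equation*}
Y(t)=\inf\{y:u(t,x)\le\psi(x-y)\text{ for all }x\in\R\}.
\end{equation*}
Then $Y(s)\le0$ and $X_\la(t)\le Y(t)+\psi^{-1}(\la)$. The infimum is attained whenever it is finite.

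\begin{lem}\label{lem-Y}
Let $t_1\ge t_0\ge s$ with $Y(t_0)<\infty$, let $g\ge0$ be bounded and measurable, and put $y(t)=Y(t_0)+\int_{t_0}^t(c_*+g(\si)/\eta)\,d\si$. Suppose that
\begin{equation*}
f(t,a)\le g(t)\quad\text{whenever }t\in[t_0,t_1]\text{ and }0\le a\le u(t,y(t)+x_1).
\end{equation*}
Then $Y\le y$ on $[t_0,t_1]$. In particular, $Y$ is finite and, with $c_1=|c_*|+K/\eta$,
\begin{equation}\label{eq-Yupper}
Y(t)-Y(t_0)\le c_1(t-t_0),\qquad t\ge t_0\ge s.
\end{equation}
\end{lem}

\begin{proof}
The function $\bar u(t,x)=\psi(x-y(t))$ satisfies $\bar u_t-L\bar u\ge g(t)|\psi'(x-y(t))|/\eta$. At a point where $u>\bar u$ we have $\bar u<1$. Hence $x>y(t)+x_1$ and $\bar u<u(t,y(t)+x_1)$ there. Thus $f(t,\bar u)\le g(t)$, and $f(t,\bar u)=0$ unless $\bar u\ge\theta_0$. In both cases $f(t,\bar u)\le\bar u_t-L\bar u$.

So $w=u-\bar u$ satisfies $w_t\le Lw+Kw$ where $w>0$, and Proposition \ref{prop-comparison} gives $w\le0$. The choice $g\equiv K$ yields \eqref{eq-Yupper}.
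\end{proof}

\subsection{Proof of Theorem \ref{thm-width}}\label{subsec-proof}

We show that $\Delta(t):=Y(t)-X_\la(t)$ is bounded above. Put $\ka=\eta(c_{\min}-c_*)/2$ and $c=c_*+\ka/\eta<c_{\min}$. Take $\ka'$ from (H2)(c) for this $\ka$ and our $\la$. Choose $T>0$ and then $\ell>0$ such that
\begin{equation*}
(c_{\min}-c)T\ge C_\la+\frac{2K}{\eta\ka'},\qquad T\int_\R\min\Big\{1,\frac{|y|}\ell\Big\}J(dy)\le1.
\end{equation*}
Fix $t_0\ge s$, and let $b_0=Y(t_0)+x_1-|c_*|T$. Since $u(t,\cdot)$ is monotone with values in $[0,1]$,
\begin{equation*}
\int_{b_0-\ell}^{b_0}|u(t,x-y)-u(t,x)|\,dx\le\min\{\ell,|y|\}.
\end{equation*}
By averaging, there is $b\in[b_0-\ell,b_0]$ with $\int_{t_0}^{t_0+T}|Lu(t,b)|dt\le1$. The equation at $x=b$ then gives
\begin{equation}\label{eq-budget}
\int_{t_0}^{t_0+T}f(t,u(t,b))\,dt\le2.
\end{equation}

Suppose first that $u(t,b)\ge\la$ for some $t\in[t_0,t_0+T]$. Then $X_\la(t_0+T)\ge b-|c_{\min}|T-C_\la$ by \eqref{eq-Xlower}. With \eqref{eq-Yupper}, this gives
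\begin{equation*}
\Delta(t_0+T)\le C_1:=\ell+|x_1|+(|c_*|+|c_{\min}|+c_1)T+C_\la.
\end{equation*}

Suppose now that $u(t,b)<\la$ on $[t_0,t_0+T]$, and set $g(t)=\ka+\frac K{\ka'}f(t,u(t,b))$. Let $a\le u(t,b)$. By (H2)(c), either $f(t,a)<\ka$ or $f(t,u(t,b))\ge\ka'$. In both cases $f(t,a)\le g(t)$. The function $y$ of Lemma \ref{lem-Y} satisfies $y(t)+x_1\ge b$ on $[t_0,t_0+T]$, so that lemma applies. By \eqref{eq-budget} and \eqref{eq-Xlower},
\begin{equation*}
Y(t_0+T)-Y(t_0)\le cT+\frac{2K}{\eta\ka'}\le c_{\min}T-C_\la\le X_\la(t_0+T)-X_\la(t_0).
\end{equation*}

In either case $\Delta(t_0+T)\le\max\{\Delta(t_0),C_1\}$. Since $\Delta(s)\le-X_\la(s)$, which depends only on $u_0$ and $\la$, the function $\Delta$ is bounded above on $\{s+nT:n\ge0\}$. By \eqref{eq-Xlower} and \eqref{eq-Yupper}, it is bounded above on $[s,\infty)$. Hence $|Y-X_\la|$ is bounded, uniformly in $s$.

The bound on the increments of $X_\la$ now follows from \eqref{eq-Xlower} and \eqref{eq-Yupper}. The upper bound on $u$ follows from $u(t,x)\le\psi(x-Y(t))$. Finally, Lemma \ref{lem-short}(ii) and \eqref{eq-below} give $T_\ep$ and $R$ such that $u(t,x)\ge1-\ep$ for $x<X_\la(t-T_\ep)-R$, and $X_\la(t-T_\ep)\ge X_\la(t)-C(1+T_\ep)$. \qed

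\section{Smooth interface locations and tail estimates}\label{sec-interface}

In this section $u$ is an arbitrary transition front, not necessarily monotone, with an interface location $X^0$. We do not assume $\mu<\infty$ in advance.

\subsection{Interface locations}

Choose $R$ such that $u\ge3/4$ for $x\le X^0(t)-R$ and $u\le1/4$ for $x\ge X^0(t)+R$. Since $|u_t|\le1+K$, we have $|X^0(t)-X^0(s)|\le2R$ whenever $|t-s|<1/(2+2K)$. Therefore
\begin{equation}\label{eq-coarse}
|X^0(t)-X^0(s)|\le C(1+|t-s|),\qquad t,s\in\R.
\end{equation}

\begin{prop}\label{prop-necessary}
If \eqref{main-eqn} has a transition front, then $\mu<\infty$.
\end{prop}

\begin{proof}
Suppose $\mu=\infty$, and let $x\in\R$. The stopping time
\begin{equation*}
\tau=\inf\{\si\ge0:S_\si\ge x-X^0(0)+C(1+\si)+R\}
\end{equation*}
is almost surely finite. By \eqref{eq-coarse}, $x-S_\tau\le X^0(-\tau)-R$. Since $u_t\ge Lu$, Proposition \ref{prop-FK} gives $u(0,x)\ge\frac34\P(\tau\le\si)$ for every $\si>0$. Hence $u(0,\cdot)\ge3/4$, which contradicts $u(0,\infty)=0$.
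\end{proof}

The idea of replacing the interface location by a more regular one is taken from \cite{ShSh17}.

\begin{lem}\label{lem-smooth}
There are a smooth function $X$ and $c_{\max}>0$ such that $X-X^0$ is bounded and $c_{\min}\le\dot X\le c_{\max}$.
\end{lem}

\begin{proof}
By Proposition \ref{prop-speed} and \eqref{eq-below}, $X^0(t)-X^0(s)\ge c_{\min}(t-s)-C'$ for $t\ge s$. Set
\begin{equation*}
X^1(t)=\sup_{s\le t}\big[X^0(s)+c_{\min}(t-s)\big].
\end{equation*}
Then $0\le X^1-X^0\le C'$, and $X^1(t)-c_{\min}t$ is nondecreasing. Let $X$ be the convolution of $X^1$ with a smooth, compactly supported probability density. Then $\dot X\ge c_{\min}$, and both $X-X^0$ and $\dot X$ are bounded by \eqref{eq-coarse}.
\end{proof}

\subsection{Tail estimates}

\begin{prop}\label{prop-tails}
With $X$ as in Lemma \ref{lem-smooth}, statements {\rm(ii)--(iv)} of Theorem \ref{thm-main} hold.
\end{prop}

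\begin{proof}
Choose $h$ such that $u\le\theta_0$ for $x\ge X(t)+h$ and $u\ge1/2$ for $x\le X(t)-h$. Fix $(t,x)$.

(ii) Let $\tau$ be the first $\si\ge0$ with $x-S_\si\le X(t-\si)+h$. Before $\tau$ the reaction vanishes at $(t-\si,x-S_\si)$. So Proposition \ref{prop-FK} gives $u(t,x)=\E u(t-\si\wedge\tau,x-S_{\si\wedge\tau})$. Since $c_{\min}>\mu$, we have $x-S_\si-X(t-\si)\to\infty$ almost surely. Letting $\si\to\infty$, we get
\begin{equation*}
u(t,x)\le\P(\tau<\infty)\le\Psi_{c_{\min}}(x-X(t)-h).
\end{equation*}
Next, if $S_\si-c_{\max}\si\ge x-X(t)+h$, then $x-S_\si\le X(t-\si)-h$. Stopping at the first such $\si$ and using $u_t\ge Lu$, we obtain the lower bound.

(iii) As $c\downarrow0$, the quantity $c^{-1}\int(e^{cy}-1)J(dy)$ decreases to $\mu<c_{\min}$. So $e^{c_+(S_\si-c_{\min}\si)}$ is a supermartingale for some $c_+>0$. Hence $\Psi_{c_{\min}}(x)\le e^{-c_+x}$, and (ii) applies.

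(iv) After increasing $h$, there is $\beta_0>0$ such that $V=1-u$ satisfies $V_t\le LV-\beta_0V$ for $x\le X(t)-h$. Let $\tau$ be the first $\si\ge0$ with $x-S_\si\ge X(t-\si)-h$. Proposition \ref{prop-FK} gives $V(t,x)\le\E e^{-\beta_0\tau}$. On $\{\tau<\infty\}$ we have $c_{\max}\tau-S_\tau\ge X(t)-h-x$.

Choose $c_->0$ so small that $c_-c_{\max}+\int(e^{-c_-y}-1)J(dy)\le\beta_0$. Then $e^{c_-(c_{\max}\si-S_\si)-\beta_0\si}$ is a supermartingale, and therefore $\E e^{-\beta_0\tau}\le e^{c_-(x-X(t)+h)}$.
\end{proof}

\section{Construction and regularity of fronts}\label{sec-construction}

We first complete the proof of the existence theorem.

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-erickson}, \eqref{criterion} is equivalent to $\mu<\infty$. Necessity is Proposition \ref{prop-necessary}, and (i)--(iv) follow from Lemma \ref{lem-smooth} and Proposition \ref{prop-tails}. It remains to construct a front when $\mu<\infty$.

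Fix $\la\in(\theta_1,1)$. Let $u^n$ be the solution with datum $\one_{(-\infty,0)}$ at time $-n$, translated in space so that its interface $X^n_\la$ satisfies $X_\la^n(0)=0$. By Theorem \ref{thm-width}, $|X_\la^n(t)|\le C(1+|t|)$ for $t\ge-n$.

By Helly's theorem, a subsequence of $u^n(t,x)$ converges for all rational $t$ and all $x$. Since $|u^n_t|\le1+K$, it converges for all $(t,x)$. The limit $u$ is nonincreasing in $x$, and it is an entire solution by dominated convergence. Let $X(t)$ be the upper limit of $X_\la^n(t)$ along the subsequence. Theorem \ref{thm-width} gives $u\ge1-\ep$ for $x<X(t)-R_\ep$ and $u\le\ep$ for $x>X(t)+R_\ep$. So $u$ is a transition front.
\end{proof}

In the rest of this section we assume (H3) and \eqref{criterion}. Let $u$ be a nonincreasing transition front, with $X$ as in Lemma \ref{lem-smooth}. The next proof adapts the argument of \cite[Section 5]{ShSh17} to kernels that are merely integrable.

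\begin{lem}\label{lem-lip}
There is $K_0$ such that $|u(t,x)-u(t,y)|\le K_0|x-y|$ for all $t,x,y$.
\end{lem}

\begin{proof}
For $0<h\le1$, put $w(t,x)=[u(t,x)-u(t,x+h)]/h$. Then $0\le w\le1/h$, $\int w(t,x)dx=1$, and
\begin{equation*}
w_t=J\ast w-w+b(t,x)w,
\end{equation*}
where $b$ is a difference quotient of $f$ (taken to be $0$ where $w=0$).

Under (H3)(a) we have $c_{\min}>0$. There is $R$, independent of $h$, such that $b\le0$ for $|x-X(t)|\ge R$. Hence $\int_s^tb(\si,x)d\si\le2KR/c_{\min}$. Under (H3)(b) we have $b\le\max\{\ka_0,0\}<1$. In both cases there is $A$, independent of $h$, such that
\begin{equation*}
w(t,x)=\int_{-\infty}^te^{\int_s^t(b(\si,x)-1)d\si}[J\ast w](s,x)\,ds\le A\sup J\ast w.
\end{equation*}
Identify $J$ with its density, and choose $n$ with $A\|(J-n)^+\|_{L^1}\le1/2$. Since $J\ast w\le n+\|(J-n)^+\|_{L^1}\sup w$, we conclude that $\sup w\le2An$.
\end{proof}

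We also need a Harnack type estimate. Estimates of this kind appear in \cite{Ch97,ShSh17b}.

\begin{lem}\label{lem-harnack}
Let $Z$ be a function with $c_{\min}\le\dot Z\le c_{\max}$, and let $R>0$. There is $\tau_0>0$ such that for each $T>0$ there is $\de>0$ with the following property. If $w\ge0$ is bounded, Borel, Lipschitz in $t$, and satisfies $w_t\ge Lw-Kw$, then
\begin{equation*}
w(t,x)\ge\de\int_{Z(s)-R}^{Z(s)+R}w(s,y)\,dy\quad\text{for }|x-Z(t)|\le R,\ \ \tau_0\le t-s\le\tau_0+T.
\end{equation*}
\end{lem}

\begin{proof}
Let $j=\min\{J,1\}$. By Proposition \ref{prop-FK},
\begin{equation*}
w(t,x)\ge e^{-(K+1)(t-s)}\sum_{n\ge2}\frac{(t-s)^n}{n!}\int_\R j^{\ast n}(x-y)w(s,y)\,dy.
\end{equation*}
The functions $j^{\ast n}$, $n\ge2$, are continuous. The set $O=\bigcup_{n\ge2}\{j^{\ast n}>0\}$ is open and closed under addition. It meets $(0,\infty)$, so it contains a half-line $[y_0,\infty)$.

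If $J((-\infty,0))>0$, then $O$ contains a negative number, so $O=\R$, and we take $\tau_0=1$. Otherwise $c_{\min}>\mu>0$, and we take $\tau_0>0$ with $c_{\min}\tau_0-2R\ge y_0$. In both cases the relevant values of $x-y$ lie in a fixed compact subset of $O$. A finite sum of the $j^{\ast n}$ is bounded below on this set, and the lemma follows.
\end{proof}

Apply Lemma \ref{lem-harnack} with $Z=X$ to the function $w$ in the proof of Lemma \ref{lem-lip}. For large $R$, the integral of $w(s,\cdot)$ over $[X(s)-R,X(s)+R]$ is at least $1/2$, uniformly in $s$ and $h$. Hence, for every $R>0$, there is $\de_R>0$ such that
\begin{equation}\label{eq-steep}
u(t,x)-u(t,y)\ge\de_R(y-x)\quad\text{for }X(t)-R\le x\le y\le X(t)+R,\ t\in\R.
\end{equation}
Together with Lemma \ref{lem-lip}, this proves the first assertion of Theorem \ref{thm-unique}.

\section{Uniqueness and attraction}\label{sec-unique}

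In this section we assume (H1)--(H4) and \eqref{criterion}, except in Example \ref{ex-pinned}. Let $\beta>0$ be as in (H4)(a) if that condition holds, and let $\beta=0$ otherwise. In both cases
\begin{equation}\label{eq-beta}
f(t,a)-f(t,b)\le-\beta(a-b),\qquad\tilde\theta\le b\le a\le1.
\end{equation}
Subsection \ref{subsec-memory} contains the linear estimates. In Subsection \ref{subsec-distance} we show that two fronts stay at a bounded distance, and in Subsection \ref{subsec-slide} that they coincide after a shift.

\subsection{Memory estimates}\label{subsec-memory}

Call $\Ga:\R\to\R$ \emph{admissible} if it is Lipschitz and $\dot\Ga\ge c_{\min}$ almost everywhere. Given such a curve and a point $(t,x)$, put
\begin{equation*}
\mathcal E_\si=\exp\Big(-\beta\int_0^\si\one\{x-S_\tau\le\Ga(t-\tau)\}\,d\tau\Big).
\end{equation*}

\begin{lem}\label{lem-memory}
For each $R_0\ge0$ there is a bounded, nonincreasing and integrable function $\rho:[0,\infty)\to[0,\infty)$ such that
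\begin{equation}\label{eq-memory}
\E\int_{\si_0}^\infty\mathcal E_\si\,\one\{j\le\Ga(t-\si)-(x-S_\si)\le j+1\}\,d\si\le\rho(\si_0)
\end{equation}
for all admissible $\Ga$, all $j,\si_0\ge0$, all $t\in\R$ and all $x\ge\Ga(t)-R_0$.
\end{lem}

\begin{proof}
Choose $T_0$ such that $\P(S_\si-c_{\min}\si<-1\text{ for all }\si\ge T_0)\ge1/2$. Let $\gamma$ be Lipschitz with $\dot\gamma\ge c_{\min}$, and let $I$ be a closed interval of length $1$. Suppose $S_\si-\gamma(\si)\in I$ at some stopping time. By the strong Markov property, with probability at least $1/2$ this process never visits $I$ again once a further time $T_0$ has elapsed. Summing a geometric series, we get
\begin{equation}\label{eq-green}
\E\int_{\si_0}^\infty\one\{S_\si-\gamma(\si)\in I\}\,d\si\le2T_0\,\P\big(S_\si-\gamma(\si)\in I\text{ for some }\si\ge\si_0\big).
\end{equation}
We use this with $\gamma(\si)=\Ga(t)-\Ga(t-\si)$ and with its translates.

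Suppose $\beta=0$, so that (H4)(b) holds. Fix $c_*\in(\mu,c_{\min})$ and let $M=\sup_\si(S_\si-c_*\si)$. The event in \eqref{eq-memory} implies $S_\si\ge c_{\min}\si-R_0$. By \eqref{eq-green}, we may take
\begin{equation*}
\rho(\si_0)=2T_0\,\P\big(M\ge(c_{\min}-c_*)\si_0-R_0\big).
\end{equation*}
The variable $M$ is the maximum of a random walk with steps $\xi_i-c_*e_i$, where the $e_i$ are standard exponential variables, plus a multiple of one exponential variable if $c_*<0$. By the theorem of Kiefer and Wolfowitz \cite{KiWo56}, the maximum of a random walk with negative mean has finite expectation if the positive part of a step is square integrable. (If the mean is $-\infty$, truncate the steps from below.) So $\rho$ is integrable.

Suppose now $\beta>0$. Fix $\si\ge\si_0$. The reversed process $S'_\tau=S_\si-S_{(\si-\tau)-}$, $0\le\tau\le\si_0$, has the same law as $S$ and is independent of $S_{\si-\si_0}$. Also $S_\si=S_{\si-\si_0}+S'_{\si_0}$ almost surely. On the event in \eqref{eq-memory} we have $x-S_\si\le\Ga(t-\si)$. So for almost every $\tau$ with $S'_\tau\le c_{\min}\tau$,
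\begin{equation*}
x-S_{\si-\tau}=x-S_\si+S'_\tau\le\Ga(t-\si)+c_{\min}\tau\le\Ga(t-\si+\tau).
\end{equation*}
Hence $\mathcal E_\si\le\exp(-\beta\int_0^{\si_0}\one\{S'_\tau\le c_{\min}\tau\}d\tau)$ on that event.

The expectation at each $\si$ depends only on the joint law of $(S_{\si-\si_0},S')$. We may therefore use a single independent copy $S'$ for all $\si$. Conditioning on $S'$ and applying \eqref{eq-green} to $S_{\si-\si_0}$, we obtain \eqref{eq-memory} with
\begin{equation*}
\rho(\si_0)=2T_0\,\E\exp\Big(-\beta\int_0^{\si_0}\one\{S_\tau\le c_{\min}\tau\}\,d\tau\Big).
\end{equation*}

It remains to show that this function is integrable. The random walk $U_n=S_n-c_{\min}n$ tends to $-\infty$. Its descending ladder epochs therefore have finite mean \cite[Section XII.2]{Fe71}, and by Wald's identity so does its passage time below any fixed level. Define $n_0=0$ and
\begin{equation*}
n_{k+1}=\min\{n>n_k:U_n-U_{n_k}\le-|c_{\min}|\}.
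\end{equation*}
For $k\ge1$, if $S$ does not jump in $(n_k,n_k+1]$, then $S_\tau\le c_{\min}\tau$ on that interval. Given the past at time $n_k$, this happens with probability $e^{-1}$. With $q=1-e^{-1}(1-e^{-\beta})<1$, we conclude that
\begin{equation*}
\int_0^\infty\rho(\si)\,d\si\le2T_0\,\E n_1\Big(1+\sum_{k\ge1}q^{k-1}\Big)<\infty.\qedhere
\end{equation*}
\end{proof}

We write $\bar\rho(\si)=\int_\si^\infty\rho$ and $\rho(\infty)=0$. Given $A>0$ and a nondecreasing function $\ell:[0,\infty)\to[0,\infty)$, define
\begin{equation}\label{eq-N}
\si_j=\inf\{\si\ge0:\ell(\si)>j\},\qquad N(\tau)=A\sum_{j=0}^\infty\rho(\tau+\si_j).
\end{equation}

\begin{lem}\label{lem-linear}
Let $\Ga$ be admissible, let $R_0\ge0$ and $t_1\ge t_0$, and assume $N(0)<\infty$. Let $W:(-\infty,t_1]\times\R\to[0,1]$ be Borel and uniformly Lipschitz in $t$, with $W\to0$ as $x-\Ga(t)\to\infty$ uniformly in $t\le t_0$. Suppose that
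\begin{equation*}
W_t\le LW-\beta\one\{x\le\Ga(t)\}W+g,
\end{equation*}
where
\begin{equation*}
g=\begin{cases}A\,\one\{\Ga(t)-\ell(t_0-t)<x\le\Ga(t)\},&t<t_0,\\
(K+\beta)\,(W-N(t-t_0))^+\,\one\{x\ge\Ga(t)-R_0\},&t>t_0.\end{cases}
\end{equation*}
Then $W(t,x)\le N(t-t_0)$ for $t\in[t_0,t_1]$ and $x\ge\Ga(t)-R_0$. If the differential inequality holds with $g\equiv0$, then $W\equiv0$.
\end{lem}

\begin{proof}
Almost surely $x-S_\si-\Ga(t-\si)\to\infty$ as $\si\to\infty$. Proposition \ref{prop-FK} therefore gives
\begin{equation*}
W(t,x)\le\E\int_0^\infty\mathcal E_\si\,g(t-\si,x-S_\si)\,d\si.
\end{equation*}
This proves the last assertion.

Let $t\ge t_0$ and $x\ge\Ga(t)-R_0$. If $\si>t-t_0$, if $\Ga(t-\si)-(x-S_\si)\in[j,j+1)$, and if the integrand is nonzero, then $\si\ge t-t_0+\si_j$. By Lemma \ref{lem-memory}, the range $\si>t-t_0$ contributes at most $N(t-t_0)$.

Let $m(t)$ be the supremum of $(W(t',x)-N(t'-t_0))^+$ over $t'\in[t_0,t]$ and $x\ge\Ga(t')-R_0$. We have shown that $m(t)\le(K+\beta)\int_{t_0}^tm$. Hence $m\equiv0$.
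\end{proof}

\subsection{Bounded distance between fronts}\label{subsec-distance}

Let $u$ be a nonincreasing transition front and $v$ any transition front. Let $X$ and $Z$ be their interface locations from Lemma \ref{lem-smooth}, and put $D=Z-X$. Fix $C_D>0$ with $|\dot D|\le C_D$. Choose $R>0$ such that
\begin{equation*}
u\ge\max\{\tilde\theta,3/4\}\ \text{ for }x\le X(t)-R,\qquad u\le\min\{\theta_0,1/4\}\ \text{ for }x\ge X(t)+R,
\end{equation*}
and such that the same holds for $v$ and $Z$.

We use shifts of Fife--McLeod type \cite{FiMc77}. Let $\iota\in\{1,-1\}$, let $\zeta$ be a Lipschitz function of $t$ with $\iota\dot\zeta\ge0$, and put $u^\zeta(t,x)=u(t,x-\zeta(t))$. To treat both signs together, write
\begin{equation*}
(P,X_P,Q,X_Q)=\begin{cases}(v,\,Z,\,u^\zeta,\,X+\zeta),&\iota=1,\\(u^\zeta,\,X+\zeta,\,v,\,Z),&\iota=-1,\end{cases}\qquad W=(P-Q)^+.
\end{equation*}
Let $R'>0$. For every $x$ and almost every $t$ with $W(t,x)>0$, we have
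\begin{equation}\label{eq-W}
W_t\le LW+F-\de_{R'}|\dot\zeta|\,\one\{|x-X(t)-\zeta(t)|<R'\},
\end{equation}
where $F=f(t,P)-f(t,Q)$.

To see this, split $u^\zeta(t+h,x)-u^\zeta(t,x)$ into an increment in time at the point $x-\zeta(t+h)$ and an increment in space at time $t$. By Lemma \ref{lem-lip}, $Lu+f(t,u)$ is uniformly Lipschitz in space. So the first increment is $\int_t^{t+h}[Lu^\zeta+f(\si,u^\zeta)](\si,x)d\si+O(h^2)$. The second has the sign of $\iota$ and is estimated by \eqref{eq-steep}. This proves \eqref{eq-W}.

By \eqref{eq-beta} and (H2), wherever $W>0$,
\begin{equation}\label{eq-F}
F\le-\beta W\ \text{ if }x\le X_Q-R,\qquad F=0\ \text{ if }x\ge X_P+R,\qquad F\le KW\ \text{ always}.
\end{equation}
Where $W=0$ we have $W_t=0\le LW$ almost everywhere, so the inequality in Lemma \ref{lem-linear} needs to be checked only where $W>0$.

\begin{prop}\label{prop-distance}
The function $D$ is bounded on $\R$.
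\end{prop}

\begin{proof}
Let $\om(r)=\sup_{|t-s|\le r}|D(t)-D(s)|$. This function is nondecreasing and subadditive, and $\om(r)\le C_Dr$. Define $N$ by \eqref{eq-N} with $R_0=0$, $A=K+\beta$ and $\ell=\om$. Since $\si_j\ge j/C_D$, we have $N(0)<\infty$. Put $\La=\max\{(K+\beta)/\de_{5R},\,4C_D\}$. We first prove that
\begin{equation}\label{eq-omega}
\om(r)\le5R+\La\int_0^rN(\tau)\,d\tau,\qquad r>0.
\end{equation}

Fix $t_0$ and $\iota$. Let $\zeta=D(t_0)+2\iota R$ for $t\le t_0$, and $\iota\dot\zeta=\La N(t-t_0)$ for $t>t_0$. Put
\begin{equation*}
d=X_P-X_Q=\iota(D-\zeta),\qquad\Ga=\begin{cases}X_P+R,&t\le t_0,\\X_Q-R,&t\ge t_0.\end{cases}
\end{equation*}
Since $d(t_0)=-2R$, the curve $\Ga$ is continuous. It is admissible for both signs $\iota$. For $t<t_0$,
\begin{equation*}
\Ga(t)-(X_Q(t)-R)=\iota(D(t)-D(t_0))\le\om(t_0-t).
\end{equation*}
So \eqref{eq-W} and \eqref{eq-F} give the inequality of Lemma \ref{lem-linear} for $t<t_0$.

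Suppose that $d$ reaches the value $3R$ after $t_0$, and let $t_1$ be the first such time. For $t\in(t_0,t_1)$, the points with $\Ga(t)<x<X_P(t)+R$ satisfy $|x-X(t)-\zeta(t)|<5R$. At these points
\begin{equation*}
F-\de_{5R}|\dot\zeta|\le(K+\beta)(W-N(t-t_0))^+,
\end{equation*}
and the remaining points are covered by \eqref{eq-F}. Lemma \ref{lem-linear} yields $W(t,x)\le N(t-t_0)$ for $t\in[t_0,t_1]$ and $x\ge\Ga(t)$.

If $d(t)\ge2R$ at such a time, then $P\ge3/4$ and $Q\le1/4$ at $x=X_Q(t)+R$. Hence $N(t-t_0)\ge1/2$, and $\dot d\le C_D-\La/2<0$ at almost all such times. Thus $d$ decreases just before $t_1$, which is a contradiction.

So $d<3R$ on $[t_0,\infty)$, that is, $\iota(D(t)-D(t_0))\le5R+\La\int_0^{t-t_0}N$. Since $t_0$ and $\iota$ are arbitrary, \eqref{eq-omega} follows.

Suppose now that $\om(r)\to\infty$ as $r\to\infty$. By subadditivity, $\om(\si)\le(1+\si/r)\om(r)$. Hence $\si_j\ge rj/(2\om(r))$ for $j\ge2\om(r)$. It follows that
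\begin{equation*}
\begin{split}
\frac1A\int_0^rN&\le\sum_{j<2\om(r)+1}\bar\rho\Big(\frac j{C_D}\Big)+\sum_{j\ge2\om(r)+1}r\rho\Big(\frac{rj}{2\om(r)}\Big)\\
&\le\sum_{j<2\om(r)+1}\bar\rho\Big(\frac j{C_D}\Big)+2\om(r)\bar\rho(r).
\end{split}
\end{equation*}
Since $\bar\rho(\infty)=0$, the right side is $o(\om(r))$. This contradicts \eqref{eq-omega}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm-unique} and Corollary \ref{cor-attract}}\label{subsec-slide}

The remaining argument combines the sliding method (see \cite{BeHa12}) with Lemma \ref{lem-linear}.

\begin{proof}[Proof of Theorem \ref{thm-unique}]
The first assertion was proved in Section \ref{sec-construction}. Keep the notation of Subsection \ref{subsec-distance}, and let $H\ge\sup|D|+2R$ be an integer.

For $\zeta\equiv\iota H$ we have $X_P+R\le X_Q-R$. By \eqref{eq-F}, the inequality of Lemma \ref{lem-linear} holds with $\Ga=X_P+R$ and $g\equiv0$. So $W\equiv0$, that is, $u^{-H}\le v\le u^H$. By continuity and strict monotonicity of $u$, the numbers
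\begin{equation*}
h_1=\min\{h:v\le u^h\text{ on }\R^2\},\qquad h_{-1}=\max\{h:v\ge u^h\text{ on }\R^2\}
\end{equation*}
exist, and $-H\le h_{-1}\le h_1\le H$. We must show that they are equal. Suppose $h_{-1}<h_1$.

Put $R_1=2H+1$, $\Ga=Z+R_1$ and $B_t=(Z(t)-R_1,Z(t)+R_1]$. If $|\zeta|\le H+1$, then $|x-X(t)-\zeta(t)|<2R_1$ on $B_t$. Moreover, where $W>0$, \eqref{eq-F} gives
\begin{equation}\label{eq-F2}
F\le-\beta\one\{x\le\Ga(t)\}W+(K+\beta)W\one_{B_t}(x).
\end{equation}
Take $\rho$ from Lemma \ref{lem-memory} with $R_0=2R_1$, and put $\La=(K+\beta)/\de_{2R_1}$. Fix $T$ so large that
\begin{equation}\label{eq-T}
2R_1\La(K+\beta)K_0\,\bar\rho(T)\le1/2.
\end{equation}

The functions $w_\iota=\iota(u^{h_\iota}-v)$ are nonnegative and satisfy $w_t\ge Lw-Kw$. Their sum is $u^{h_1}-u^{h_{-1}}$, which is bounded below on $B_t$, uniformly in $t$, by \eqref{eq-steep}. So there are a sign $\iota$ and times $s_n\to-\infty$ such that $\inf_n\int_{B_{s_n}}w_\iota(s_n,y)dy>0$. By Lemma \ref{lem-harnack}, there are $\ep\in(0,1]$ and $t_n\to-\infty$ such that
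\begin{equation}\label{eq-gap}
w_\iota(t,x)\ge K_0\ep\quad\text{for }t\in[t_n-T,t_n],\ x\in B_t,\text{ and all }n.
\end{equation}

Define $N$ by \eqref{eq-N} with $A=(K+\beta)K_0\ep$ and $\ell=2R_1\one_{(T,\infty)}$. Thus $N(\tau)=2R_1A\rho(\tau+T)$. Fix $n$. Let $\zeta=h_\iota-\iota\ep$ for $t\le t_n$, and $\iota\dot\zeta=\La N(t-t_n)$ for $t>t_n$. By \eqref{eq-T}, $\zeta$ stays between $h_\iota-\iota\ep$ and $h':=h_\iota-\iota\ep/2$.

For $t\le t_n$, Lemma \ref{lem-lip} gives $W\le(K_0\ep-w_\iota)^+$. So $W\le K_0\ep$ for $t\le t_n$, and by \eqref{eq-gap}, $W=0$ on $B_t$ for $t\in[t_n-T,t_n]$. In view of \eqref{eq-W} and \eqref{eq-F2}, Lemma \ref{lem-linear} applies with $t_0=t_n$ and any $t_1\ge t_n$. We obtain
\begin{equation*}
\iota(v-u^{h'})(t,x)\le W(t,x)\le N(t-t_n),\qquad t\ge t_n,\ x\in B_t.
\end{equation*}
Letting $n\to\infty$, we find $\iota(v-u^{h'})\le0$ on $B_t$ for every $t\in\R$.

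Now take $\zeta\equiv h'$. The last term in \eqref{eq-F2} vanishes, so Lemma \ref{lem-linear} with $g\equiv0$ gives $\iota(v-u^{h'})\le0$ on $\R^2$. This contradicts the definition of $h_\iota$. Hence $h_1=h_{-1}$ and $v=u^{h_1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-attract}]
(i) If $\tau$ is a period of $f$, then $u(\cdot+\tau,\cdot)$ is a transition front. So $u(t+\tau,x)=u(t,x-h(\tau))$ for a unique $h(\tau)$. If $f$ does not depend on $t$, the function $h$ is additive and locally bounded, hence linear.

(ii) Fix $\la\in(\theta_1,v(s,-\infty))$, and let $X_\la$ be the interface of $v$ defined in Section \ref{sec-width}. Let $t_n\to\infty$. Along a subsequence, $f(\cdot+t_n,a)$ converges weakly-$\ast$ in $L^\infty(\R)$ for every rational $a\in[0,1]$. After a modification on a null set of times, the limits extend to a nonlinearity $f_\infty$ that satisfies (H2)(a), (H2)(b), (H3) and (H4).

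As in the proof of Theorem \ref{thm-main}, along a further subsequence,
\begin{equation*}
v(t+t_n,x+X_\la(t_n))\to v_\infty(t,x),\qquad u(t+t_n,x+X(t_n))\to u_\infty(t,x)
\end{equation*}
for all $(t,x)$. For each $x$ the convergence is locally uniform in $t$. Approximating $v_\infty(\cdot,x)$ and $u_\infty(\cdot,x)$ by rational-valued step functions, we see that both limits solve the equation with $f_\infty$. They are nonincreasing transition fronts, by Theorem \ref{thm-width} for $v_\infty$ and by definition for $u_\infty$.

Condition (H2)(c) was used only to prove Theorem \ref{thm-width}, which plays no role in the proof of Theorem \ref{thm-unique}. So $u_\infty(0,\cdot)$ is continuous, and $v_\infty(0,\cdot)=u_\infty(0,\cdot-h)$ for some $h$. Monotone functions with values in $[0,1]$ that converge pointwise to a continuous function with limits $1$ and $0$ converge uniformly. Thus the infimum in (ii) tends to $0$ along a subsequence of every sequence $t_n\to\infty$, which proves (ii).
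\end{proof}

We close by showing that the alternative in (H3) cannot be dropped. The mechanism is pinning, which is familiar in the bistable case \cite{BFRW97}.

\begin{ex}\label{ex-pinned}
Let $J$ be a Gaussian law of variance $1$ whose mean is so negative that
\begin{equation*}
\P(\xi_1+\dots+\xi_n>-2\text{ for some }n\ge1)\le1/2.
\end{equation*}
Let $f=f(u)$ be Lipschitz, zero on $[0,1/2]$, positive on $(1/2,1)$, and equal to $2(1-u)$ on $[2/3,1]$. All our hypotheses hold, except the alternative (a)/(b) in (H3).

Let $A$ be any Borel set with $(-\infty,0)\subset A\subset(-\infty,2)$. Define $\Phi(u)=(2+J\ast u)/3$ on $A$ and $\Phi(u)=J\ast u$ off $A$. The map $\Phi$ preserves order, and the function
\begin{equation*}
\bar u(x)=\P(x-\xi_1-\dots-\xi_n<2\text{ for some }n\ge0)
\end{equation*}
satisfies $\Phi(\bar u)\le\bar u$. So the iterates $\Phi^k(0)$ increase to a fixed point $u_A\le\bar u$.

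On $A$ we have $u_A\ge2/3$, and off $A$ we have $u_A\le J\ast\bar u\le1/2$. Hence $Lu_A+f(u_A)=0$ everywhere. Also $u_A(\infty)=0$, because $\bar u(\infty)=0$. By Fatou's lemma, $l=\liminf_{x\to-\infty}u_A(x)$ satisfies $l\ge(2+l)/3$, so $l=1$.

Thus each $u_A$ is a discontinuous stationary transition front with $\{u_A>1/2\}=A$. There are uncountably many such fronts, even up to translations and null sets.
\end{ex}

\appendix

\section{Comparison tools}\label{sec-app}

In both statements below, $w$ is a bounded Borel function on $[s,t_1]\times\R$ that is uniformly Lipschitz in $t$. Differential inequalities are required for every $x$ and almost every $t$.

\begin{prop}\label{prop-comparison}
Let $C\ge0$. If $w(s,\cdot)\le0$, and $w_t\le Lw+Cw$ wherever $w>0$, then $w\le0$.
\end{prop}

\begin{proof}
Let $m(t)$ be the supremum of $w^+$ over $[s,t]\times\R$. Then $(w^+)_t\le(1+C)m$, so $m(t)\le(1+C)\int_s^tm$. Gronwall's inequality gives $m\equiv0$.
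\end{proof}

\begin{prop}\label{prop-FK}
Let $k\ge0$ and $g$ be bounded Borel functions, and suppose that $w_t\le Lw-kw+g$. Fix $(t,x)\in[s,t_1]\times\R$, and put $\mathcal E_\si=\exp(-\int_0^\si k(t-r,x-S_r)dr)$. For every stopping time $\tau\le t-s$,
\begin{equation*}
w(t,x)\le\E\Big[\mathcal E_\tau\,w(t-\tau,x-S_\tau)+\int_0^\tau\mathcal E_\si\,g(t-\si,x-S_\si)\,d\si\Big].
\end{equation*}
The same statement holds with both inequalities reversed.
\end{prop}

\begin{proof}
The paths of $S$ are piecewise constant. Apply the product rule between jumps and compensate the jumps. This shows that
\begin{equation*}
\mathcal E_\si\,w(t-\si,x-S_\si)-\int_0^\si\mathcal E_r\,[Lw-kw-w_t](t-r,x-S_r)\,dr
\end{equation*}
is a bounded martingale on $[0,t-s]$. The optional stopping theorem gives the result.
\end{proof}

\end{document}
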